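\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\mm}{\mathsf{m}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Powers averaging without minimality]{Generalized Powers averaging and pseudo-expectations without minimality}
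\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Gamma$ be any discrete group and $A$ any unital $\Gamma$-$C^*$-algebra. We show that generalized Powers averaging holds in $A\rtimes_r\Gamma$ exactly when every $\Gamma$-simple quotient of $A$ has a unique equivariant pseudo-expectation. This removes the $\Gamma$-simplicity and countability assumptions from a theorem of Amrutam, Khosravi and Naghavi, and it requires no exactness. For nuclear $A$, uniqueness in all quotients holds exactly when the canonical expectation is a point-norm limit of averages. Both results come from a description of the limits of averages, which is valid for all targets in $A$ if and only if $A$ is nuclear. We also characterize simplicity and the intersection property by averaging.
\end{abstract}
\maketitle

\section{Introduction}

Powers~\cite{Pow75} established the simplicity of $C_r^*(\mathbb F_2)$ by showing that convex combinations of group conjugates bring any element close to its trace. His method turned out to be universal. After Kalantar--Kennedy~\cite{KK17} described $C^*$-simplicity through the Furstenberg boundary (see also~\cite{BKKO17}), Haagerup~\cite{Haa16} and Kennedy~\cite{Ken20} showed that every $C^*$-simple group admits such averaging.

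For crossed products, Bryder--Kennedy~\cite{BK18} obtained averaging with scalar weights when the acting group is $C^*$-simple. For other groups the weights have to come from the coefficient algebra $A$, which leads to the maps
\[
T_\mu(y)=\sum_{j=1}^m a_j\lambda_{s_j}y\lambda_{s_j}^*a_j^*,
\qquad a_j\in A,\quad s_j\in\Gamma,\quad \sum_{j=1}^m a_ja_j^*=1.
\]
We call them \emph{averages}. Let $E\colon A\rtimes_r\Gamma\to A$ be the canonical expectation. The crossed product has the \emph{generalized Powers averaging property} (GPAP) if $\inf_\mu\|T_\mu(x)\|=0$ for every $x\in\ker E$. Building on Kawabe~\cite{Kaw17}, Amrutam--Ursu~\cite{AU22} showed that GPAP is equivalent to simplicity for minimal actions of countable groups on compact spaces.

When $A$ is noncommutative, the main tool is the equivariant version, due to Kennedy--Schafhauser~\cite{KS19}, of the pseudo-expectations of Pitts~\cite{Pit17}. In this paper a \emph{pseudo-expectation} for $A$ always means a $\Gamma$-equivariant unital completely positive (u.c.p.) map from $A\rtimes_r\Gamma$ to the $\Gamma$-injective envelope $I_\Gamma(A)$ that is the identity on $A$. Amrutam--Khosravi--Naghavi~\cite[Theorem~A]{AKN26} recently proved that, for countable $\Gamma$ and $\Gamma$-simple $A$, GPAP holds if and only if $E$ is the only pseudo-expectation.

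Without $\Gamma$-simplicity both implications fail, already for $\Gamma=\mathbb Z$ (Example~\ref{ex:independent}). Our first result is the form of their theorem that holds for every unital system.

\begin{maintheorem}\label{thm:A}
Let $\Gamma$ be a discrete group and $A$ a unital $\Gamma$-$C^*$-algebra. The following are equivalent:
\begin{enumerate}
\item $A\rtimes_r\Gamma$ has GPAP.
\item $(A/J)\rtimes_r\Gamma$ has GPAP for every maximal $\Gamma$-invariant ideal $J$.
\item $A/J$ has a unique pseudo-expectation for every maximal $\Gamma$-invariant ideal $J$.
\end{enumerate}
\end{maintheorem}

Statements about quotients of reduced crossed products usually need exactness. Here it is not needed, because the relevant maps automatically vanish on the whole kernel of $A\rtimes_r\Gamma\to(A/J)\rtimes_r\Gamma$ (Proposition~\ref{prop:exact}).

GPAP makes $y-E(y)$ small but gives no control over what happens to $E(y)$. Our second result determines when $E(y)$ can be kept in place. It strengthens the conclusion of~\cite{AKN26} even for $\Gamma$-simple algebras. For minimal commutative systems, compare~\cite{AU22}.

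\begin{maintheorem}\label{thm:B}
For $\Gamma$ and $A$ as in Theorem~\ref{thm:A}, the following are equivalent:
\begin{enumerate}
\item $A/J$ has a unique pseudo-expectation for every proper $\Gamma$-invariant ideal $J$.
\item $\inf_\mu\|T_\mu(y)-E(y)\|=0$ for every self-adjoint $y\in A\rtimes_r\Gamma$.
\item $\inf_\mu\max_i\|T_\mu(y_i)-E(y_i)\|=0$ whenever $E(y_1),\dots,E(y_r)$ lie in a common nuclear $C^*$-subalgebra of $A$.
\end{enumerate}
In particular, if $A$ is nuclear, then \textup{(i)} holds if and only if $E$ is a point-norm limit of averages.
\end{maintheorem}

Nuclearity cannot be omitted from the last assertion (Example~\ref{ex:flip}). Both theorems follow from Theorem~\ref{thm:limits}, which decides, for any equivariant inclusion $A\subseteq D$, when a tuple in $D$ can be averaged to a given tuple in a nuclear subalgebra of $A$. Its criterion is valid for all tuples in $A$ precisely when $A$ is nuclear (Proposition~\ref{prop:nuclear}).

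It remains to identify the averaging properties that correspond to uniqueness for $A$ itself and to simplicity. Recall that $A$ has the \emph{intersection property} if every nonzero ideal of $A\rtimes_r\Gamma$ meets $A$ nontrivially. For $y\geq0$ put
\begin{equation}\label{eq:m}
\mm(y)=\sup\{\|b\|: b\in A,\ 0\leq b\leq T_\mu(y)\text{ for some }\mu\}.
\end{equation}

\begin{maintheorem}\label{thm:C}
For $\Gamma$ and $A$ as in Theorem~\ref{thm:A} and positive $y\in A\rtimes_r\Gamma$, the number $\mm(y)$ is the minimum of $\|\Phi(y)\|$ over all pseudo-expectations $\Phi$. Moreover:
\begin{enumerate}
\item $A$ has a unique pseudo-expectation if and only if $\mm(y)=\|E(y)\|$ for all $y\geq0$.
\item $A$ has the intersection property if and only if $\mm(y)>0$ for all nonzero $y\geq0$.
\item $A\rtimes_r\Gamma$ is simple if and only if every nonzero $y\geq0$ has an invertible average.
\end{enumerate}
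\end{maintheorem}

For commutative $A$, a footnote in~\cite{AKN26} reports an unpublished averaging characterization of the intersection property by Ozawa.

Finally, we ask when uniqueness can be replaced by the intersection property in these results. We consider two conditions on the group.
\begin{enumerate}
\item[\textup{(F)}] $\Gamma$ is FC-hypercentral.
\item[\textup{(H)}] $\Gamma$ has only countably many amenable subgroups, and each of them lies in the FC-hypercentre of its normalizer.
\end{enumerate}
Groups satisfying (F) were studied by Geffen--Ursu~\cite{GU25} and, without minimality, by Kennedy--Kroell--Sehnem~\cite[Sections~8 and~9]{KKS25}. We claim no novelty in that case. Condition (H) holds for hyperbolic groups, mapping class groups, and their subgroups.

\begin{maintheorem}\label{thm:D}
If $\Gamma$ satisfies \textup{(F)} or \textup{(H)}, then a unital $\Gamma$-$C^*$-algebra has a unique pseudo-expectation if and only if it has the intersection property. This equivalence fails for every countable group containing $\mathbb Z^2\rtimes\SL_2(\mathbb Z)$. In particular, it holds for $\SL_n(\mathbb Z)$ exactly when $n\leq2$.
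\end{maintheorem}

We do not determine all groups for which this equivalence holds.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} contains the notation and four lemmas, the last of which is a noncommutative partition of unity. Section~\ref{sec:averaging} describes the limits of averages and deduces Theorems~\ref{thm:A} and~\ref{thm:B}, as well as the formula for $\mm$. Section~\ref{sec:simplicity} completes the proofs of Theorems~\ref{thm:C} and~\ref{thm:D} and ends with the examples mentioned above.

\section{Notation and preliminaries}\label{sec:prelim}

From now on $\Gamma$ is a discrete group of arbitrary cardinality, and $A\subseteq D$ is a unital equivariant inclusion of nonzero $\Gamma$-$C^*$-algebras. All actions are denoted by $\alpha$. On a crossed product, $\alpha_s=\Ad\lambda_s$, and $E$ is the canonical faithful expectation. Ideals are closed and two-sided, and representations are unital. For a proper invariant ideal $J$ of $A$, the quotient maps are denoted by
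\[
q_J\colon A\to A/J,\qquad Q_J\colon A\rtimes_r\Gamma\to(A/J)\rtimes_r\Gamma .
\]

We use the following properties of Hamana's envelope~\cite{Ham85}; see also~\cite[Section~2]{GU25}. The algebra $I_\Gamma(A)$ is an injective $C^*$-algebra containing $A$. Equivariant u.c.p.\ maps into $I_\Gamma(A)$ extend equivariantly from invariant operator subsystems ($\Gamma$-\emph{injectivity}). The identity is the only equivariant u.c.p.\ map of $I_\Gamma(A)$ to itself that fixes $A$ pointwise (\emph{rigidity}).

\begin{definition}[\cite{AU22,AKN26}]
We write $\Prob_f(\Gamma,A)$ for the set of finite families $\mu=((a_j,s_j))_j$ in $A\times\Gamma$ with $\sum_ja_ja_j^*=1$. The corresponding \emph{average} is $T_\mu(y)=\sum_ja_j\alpha_{s_j}(y)a_j^*$. It acts on $D$ and, through $q_J$, on each $I_\Gamma(A/J)$.
\end{definition}

\begin{remark}\label{rem:basic}
The averages form a convex set of u.c.p.\ maps that is closed under composition. On a crossed product they commute with $E$ and preserve every ideal.

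Suppose that $A$ is $\Gamma$-simple and that $a\in A_\sa$ has positive part $d\neq0$. Then $T_\mu(a)\geq\delta$ for some $\mu$ and some $\delta>0$. Indeed, we can write $1=\sum_jc_j\alpha_{s_j}(d^3)c_j^*$. The map $S(y)=\sum_jc_j\alpha_{s_j}(dyd)c_j^*$ satisfies $S(a)=1$, so $S(1)\geq\|a\|^{-1}$. Take $T_\mu=S(1)^{-1/2}S(\cdot)S(1)^{-1/2}$.
\end{remark}

\begin{definition}
For a proper invariant ideal $J$ of $A$, let $\PE_J(D)$ be the set of equivariant u.c.p.\ maps $\Phi\colon D\to I_\Gamma(A/J)$ with $\Phi|_A=q_J$.
\end{definition}

The multiplicative domain of such a map contains $A$, so $\Phi T_\mu=T_\mu\Phi$ for all $\mu$. The pseudo-expectations for $A$ are the elements of $\PE_0(A\rtimes_r\Gamma)$. By rigidity, $\PE_0(I_\Gamma(A)\rtimes_r\Gamma)$ consists of the equivariant conditional expectations onto $I_\Gamma(A)$. Restriction maps it bijectively onto $\PE_0(A\rtimes_r\Gamma)$~\cite[Proposition~3.2]{GU25}.

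Rigidity will mostly be used in the following form.

\begin{lemma}\label{lem:rigid}
Let $\mathcal M\subseteq I_\Gamma(A)$ be a self-adjoint invariant $A$-subbimodule. Suppose that $a\geq0$ whenever $a\in A_\sa$, $z\in\mathcal M_\sa$ and $a+z\geq0$. Then $\mathcal M=0$. In particular, $\mathcal M=0$ if every irreducible representation of $A$ has a u.c.p.\ extension to $I_\Gamma(A)$ that vanishes on $\mathcal M$.
\end{lemma}

\begin{proof}
The hypothesis gives $A\cap\mathcal M=0$. Hence $R(a+z)=a$ defines a unital positive equivariant $A$-bimodule map $A+\mathcal M\to A$. If $[y_{kl}]$ is a positive matrix over $A+\mathcal M$, then
\[
\sum_{k,l}c_k^*R(y_{kl})c_l=R\Bigl(\sum_{k,l}c_k^*y_{kl}c_l\Bigr)\geq0
\]
for all $c_k\in A$. So $R$ is completely positive. It extends to an equivariant u.c.p.\ map on $I_\Gamma(A)$, which is the identity by rigidity. Thus $\mathcal M=0$.
\end{proof}

The next construction is taken from the proof of~\cite[Theorem~B]{AKN26}. For a representation $\pi\colon A\to B(H)$, let $\mathcal E(\pi)$ be the set of u.c.p.\ extensions $\Theta\colon D\to B(H)$ of $\pi$. Each of them is an $A$-bimodule map and gives a u.c.p.\ map
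\[
\widehat\Theta\colon D\to\ell^\infty(\Gamma,B(H)),\qquad
\widehat\Theta(y)(t)=\Theta(\alpha_{t^{-1}}(y)),
\]
which is equivariant for left translation. Its restriction $\widehat\pi$ to $A$ does not depend on $\Theta$, and is a $*$-homomorphism with kernel $J_\pi=\bigcap_t\alpha_t(\ker\pi)$. By $\Gamma$-injectivity we may fix an equivariant u.c.p.\ map $P_\pi\colon\ell^\infty(\Gamma,B(H))\to I_\Gamma(A/J_\pi)$ with $P_\pi\widehat\pi=q_{J_\pi}$. Then
\begin{equation}\label{eq:poisson}
P_\pi\widehat\Theta\in\PE_{J_\pi}(D)\qquad\text{for every }\Theta\in\mathcal E(\pi).
\end{equation}

In the next two lemmas, $\pi\colon A\to B(H)$ is irreducible and $V\colon\mathbb C^n\to H$ is an isometry. The point of the first is that one net serves all extensions of $\pi$.

\begin{lemma}\label{lem:net}
For every u.c.p.\ map $\gamma\colon\ell^\infty(\Gamma,B(H))\to M_n$ there is a net $(\mu_\nu)$ in $\Prob_f(\Gamma,A)$ such that
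\[
V^*\Theta(T_{\mu_\nu}(y))V\longrightarrow\gamma(\widehat\Theta(y))
\qquad\text{for all }y\in D,\ \Theta\in\mathcal E(\pi).
\]
\end{lemma}

\begin{proof}
Completely positive maps from a $C^*$-algebra $B$ to $M_n$ correspond to positive functionals on $M_n(B)$~\cite[Proposition~1.5.14]{BO08}. On $\ell^\infty(\Gamma,B(H^n))$, the vector states at points of $\Gamma$ detect positivity, so their convex hull is weak$^*$ dense in the state space. It follows that $\gamma$ is a pointwise limit of maps
\[
\gamma'(F)=\sum_{j=1}^mV_j^*F(t_j)V_j,\qquad V_j\colon\mathbb C^n\to H,\quad t_j\in\Gamma.
\]
Since $\gamma'(1)\to1$, we may normalize so that $\sum_jV_j^*V_j=1$. It suffices to realize each such $\gamma'$ exactly.

The columns $(V,0,\dots,0)^{\mathsf T}$ and $(V_1,\dots,V_m)^{\mathsf T}$ are isometries $\mathbb C^n\to H^m$, and $M_m(A)$ acts irreducibly on $H^m$. By Kadison's transitivity theorem~\cite[Theorem~5.2.2]{Mur90}, some unitary $e^{iw}$ with $w\in M_m(A)_\sa$ carries the first isometry to the second. Write its first column as $(a_1^*,\dots,a_m^*)^{\mathsf T}$. Then $\sum_ja_ja_j^*=1$ and $\pi(a_j^*)V=V_j$. For $\mu=((a_j,t_j^{-1}))_j$ we obtain $V^*\Theta(T_\mu(y))V=\gamma'(\widehat\Theta(y))$ for all $y$ and $\Theta$.
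\end{proof}

Let $\mathcal F_V$ be the set of states $\varphi$ on $D$ such that $\varphi(a^*a)=0$ whenever $a\in A$ and $\pi(a)V=0$. It is nonempty, convex and weak$^*$ compact.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item Every $\varphi\in\mathcal F_V$ is a linear combination of matrix entries of maps $V^*\Theta(\cdot)V$ with $\Theta\in\mathcal E(\pi)$. If $n=1$, then $\varphi=V^*\Theta(\cdot)V$ for some $\Theta\in\mathcal E(\pi)$.
\item Let $z_1,\dots,z_r\in D_\sa$ satisfy $\varphi(z_i)>0$ for all $\varphi\in\mathcal F_V$ and all $i$. Then there is a positive contraction $h\in A$ with $\pi(h)V=V$ and $hz_ih\geq0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(\sigma,H_\varphi,\Omega)$ be the GNS triple of $\varphi$, and let $\xi_1,\dots,\xi_n$ be the columns of $V$. The map $a\mapsto(\pi(a)\xi_l)_l$ from $A$ to $H^n$ is onto by Kadison transitivity, and hence open. Therefore $(\pi(a)\xi_l)_l\mapsto\sigma(a)\Omega$ is a well-defined bounded $A$-module map $H^n\to H_\varphi$. Its components $R_l\colon H\to H_\varphi$ satisfy $\Omega=\sum_lR_l\xi_l$, so
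\[
\varphi(y)=\sum_{k,l}\langle R_k^*\sigma(y)R_l\xi_l,\xi_k\rangle .
\]
For any bounded $A$-module map $R\colon H\to H_\varphi$, the operator $R^*R$ is scalar, so $R^*\sigma(\cdot)R$ is a multiple of an element of $\mathcal E(\pi)$. Polarization gives the first claim. If $n=1$, then $R_1$ is an isometry, which gives the second.

(ii) The set $K$ of states $\varphi$ with $\min_i\varphi(z_i)\leq0$ is compact and disjoint from $\mathcal F_V$. By compactness, a finite sum $f$ of elements $a^*a$ with $\pi(a)V=0$ is strictly positive on $K$. After scaling, $\varphi(f)>\max_i\|z_i\|$ on $K$. Every state is then strictly positive on each $z_i+f$, so $z_i+f\geq\delta$ for some $\delta>0$. Put $h=(1-f/\delta)_+$. Then $\pi(h)V=V$ and $hz_ih\geq h(\delta-f)h\geq0$.
\end{proof}

We will need to patch together averages that work on different hereditary subalgebras. The following lemma supplies the partition of unity. Its separation argument is modelled on the Hahn--Banach theorem for completely positive maps of Kirchberg--R{\o}rdam~\cite[Section~4]{KR05}; see also Magajna~\cite{Mag09}.

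\begin{lemma}\label{lem:patch}
Let $\mathcal H\subseteq A_+$. Suppose that, for every irreducible representation $\pi$ of $A$, each finite set of vectors is fixed pointwise by $\pi(h)$ for some $h\in\mathcal H$. Let $N\subseteq A$ be a nuclear $C^*$-subalgebra, let $b_1,\dots,b_r\in N_\sa$, and let $\varepsilon>0$. Then there are finitely many $c_j\in A$ and $h_j\in\mathcal H$ with
\[
\sum_jc_jh_j^2c_j^*=1,\qquad
\Bigl\|\sum_jc_jh_jb_ih_jc_j^*-b_i\Bigr\|<\varepsilon\quad(1\leq i\leq r).
\]
\end{lemma}

\begin{proof}
We may assume that $1\in N$ and $b_1=1$. It then suffices to show that $(b_i)_i$ lies in the closed convex cone in $A_\sa^r$ generated by the tuples $(chb_ihc^*)_i$, because the normalization can be arranged by a small perturbation. Suppose that it does not. Then there are hermitian functionals $f_1,\dots,f_r$ on $A$ with $\sum_if_i(b_i)<0$ and
\begin{equation}\label{eq:sep}
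\sum_if_i(chb_ihc^*)\geq0\qquad(c\in A,\ h\in\mathcal H).
\end{equation}
By Kaplansky's density theorem, \eqref{eq:sep} also holds for $c\in A^{**}$.

We first reduce to a factor. After scaling, $-\rho\leq f_i\leq\rho$ for some state $\rho$. The tuples $(\rho,f_1,\dots,f_r)$ that satisfy these inequalities and~\eqref{eq:sep} form a weak$^*$ compact convex set. We may therefore take our tuple to be an extreme point, still with $\sum_if_i(b_i)<0$. If $z\in A^{**}$ were a central projection with $0<\rho(z)<1$, then cutting the tuple by $z$ and by $1-z$ and rescaling would give a proper convex decomposition within this set. So the central support of $\rho$ cuts out a factor $M$ from $A^{**}$, and the $f_i$ are normal functionals on $M$.

Replace $A$, $N$, $\mathcal H$ and the $b_i$ by their images in $M$. The hypothesis on $\mathcal H$ and the nuclearity of $N$ both pass to quotients, and \eqref{eq:sep} holds for $c\in M$.

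By nuclearity and Arveson's extension theorem, the inclusion $N\to M$ is a point-norm limit of maps $\beta\gamma|_N$ with $\gamma\colon A\to M_n$ and $\beta\colon M_n\to M$ completely positive. By the Krein--Milman theorem for states of $M_n(A)$, the map $\gamma$ is a pointwise limit of sums of maps $a\mapsto[\langle\pi(a)\xi_l,\xi_k\rangle]_{k,l}$ with $\pi$ irreducible. Factoring the Choi matrix of $\beta$ shows that $\beta$ is a sum of maps $[t_{kl}]\mapsto\sum t_{kl}w_kw_l^*$ with $w_k\in M$. We therefore reach a contradiction once we show that $\sum_if_i(S(b_i))\geq0$ for every map of the form
\[
S(b)=\sum_{k,l}\langle\pi(b)\xi_l,\xi_k\rangle\,w_kw_l^* .
\]

Choose $h\in\mathcal H$ with $\pi(h)\xi_l=\xi_l$ for all $l$. Choose a unit vector $\xi$ and elements $a_l\in A$ with $\pi(a_l^*)\xi=\xi_l$. Let $\omega$ be the pure state defined by $\xi$, and put $y_{ikl}=a_khb_iha_l^*$. Then $\omega(y_{ikl})=\langle\pi(b_i)\xi_l,\xi_k\rangle$. Pure states can be excised~\cite{AAP86}: given $\delta>0$, there is $d\in A_+$ of norm one with
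\[
\|dy_{ikl}d-\omega(y_{ikl})d^2\|<\delta\qquad\text{for all }i,k,l.
\]
The spectral projection $p=1_{[1/2,1]}(d)\in M$ is nonzero and satisfies $\|py_{ikl}p-\omega(y_{ikl})p\|\leq4\delta$. Since $M$ is a factor, there is a possibly infinite family of partial isometries $v_j\in M$ with $v_j^*v_j\leq p$ and $\sum_jv_jv_j^*=1$. Their ranges are orthogonal, so $\|\sum_jv_jy_{ikl}v_j^*-\omega(y_{ikl})\|\leq4\delta$. With $c_j=\sum_kw_kv_ja_k$ we get
\[
\Bigl\|\sum_jc_jhb_ihc_j^*-S(b_i)\Bigr\|\leq4\delta\Bigl(\sum_k\|w_k\|\Bigr)^2,
\]
where the sum converges ultraweakly. Apply~\eqref{eq:sep} to each $c_j$, use the normality of the $f_i$, and let $\delta\to0$.
\end{proof}

\section{Pseudo-expectations and averaging}\label{sec:averaging}

Our main technical result says that the maps in $\PE_J(D)$ give the only obstructions to averaging.

\begin{theorem}\label{thm:limits}
Let $x_1,\dots,x_r\in D$, and let $b_1,\dots,b_r$ lie in a nuclear $C^*$-subalgebra of $A$. The following are equivalent:
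\begin{enumerate}
\item $\inf_{\mu\in\Prob_f(\Gamma,A)}\max_i\|T_\mu(x_i)-b_i\|=0$.
\item For every proper invariant ideal $J$ of $A$ there is a u.c.p.\ map $\theta\colon I_\Gamma(A/J)\to I_\Gamma(A/J)$, not necessarily equivariant, such that
\[
\theta(\Phi(x_i))=q_J(b_i)\qquad\text{for all }\Phi\in\PE_J(D)\text{ and all }i.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose that $T_{\mu_k}(x_i)\to b_i$ for all $i$. Then $T_{\mu_k}(\Phi(x_i))\to q_J(b_i)$ for every $\Phi\in\PE_J(D)$. Represent $I_\Gamma(A/J)$ faithfully on a Hilbert space $H$, and take a point-ultraweak cluster point of the maps $T_{\mu_k}\colon I_\Gamma(A/J)\to B(H)$. Composing it with a conditional expectation onto the injective algebra $I_\Gamma(A/J)$ gives $\theta$.

(ii)$\Rightarrow$(i). Taking real and imaginary parts, we may assume that all $x_i$ and $b_i$ are self-adjoint. Fix $\varepsilon>0$. Let $\mathcal H$ be the set of $h\in A_+$ for which there is $\mu_h\in\Prob_f(\Gamma,A)$ with
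\begin{equation}\label{eq:good}
-\varepsilon h^2\leq h\bigl(T_{\mu_h}(x_i)-b_i\bigr)h\leq\varepsilon h^2\qquad(1\leq i\leq r).
\end{equation}
We check that $\mathcal H$ satisfies the hypothesis of Lemma~\ref{lem:patch}.

Let $\pi\colon A\to B(H)$ be irreducible and let $V\colon\mathbb C^n\to H$ be an isometry. Take $\theta$ as in (ii) for $J=J_\pi$. Choose a u.c.p.\ map $\widetilde\pi\colon I_\Gamma(A/J)\to B(H)$ with $\widetilde\pi q_J=\pi$, and put $\gamma=V^*(\widetilde\pi\theta P_\pi)(\cdot)V$. By~\eqref{eq:poisson},
\[
\gamma(\widehat\Theta(x_i))=V^*\pi(b_i)V=V^*\Theta(b_i)V
\qquad(\Theta\in\mathcal E(\pi)).
\]
Lemmas~\ref{lem:net} and~\ref{lem:local}(i) now give a net $(\mu_\nu)$ with $\varphi(T_{\mu_\nu}(x_i)-b_i)\to0$ for all $\varphi\in\mathcal F_V$ and all $i$.

Regard $T_\mu(x_i)-b_i$ as a continuous affine function on $\mathcal F_V$. The dual of the Banach space of such functions is spanned by point evaluations, so the convergence above is weak convergence. The averages form a convex set. By Mazur's theorem there is thus a single $\mu$ with $|\varphi(T_\mu(x_i)-b_i)|<\varepsilon$ for all $\varphi\in\mathcal F_V$ and all $i$. Lemma~\ref{lem:local}(ii), applied to the elements $\varepsilon\pm(T_\mu(x_i)-b_i)$, gives $h\in\mathcal H$ with $\pi(h)V=V$, as required.

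Take $c_j$ and $h_j$ from Lemma~\ref{lem:patch}, and define
\[
T(y)=\sum_jc_jh_jT_{\mu_{h_j}}(y)h_jc_j^* .
\]
This is an average because $\sum_jc_jh_j^2c_j^*=1$. Summing~\eqref{eq:good} gives
\[
-\varepsilon\leq T(x_i)-\sum_jc_jh_jb_ih_jc_j^*\leq\varepsilon .
\]
Hence $\|T(x_i)-b_i\|<2\varepsilon$ for all $i$.
\end{proof}

The nuclearity assumption is exactly what is needed, whatever the action.

\begin{proposition}\label{prop:nuclear}
The algebra $A$ is nuclear if and only if conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:limits} are equivalent for every inclusion $A\subseteq D$ and all tuples $(x_i)$ in $D$ and $(b_i)$ in $A$.
\end{proposition}

\begin{proof}
One direction is Theorem~\ref{thm:limits}. For the other, let $C$ be a unital $C^*$-algebra with the trivial action. Put $D=A\otimes_{\max}C$, and let $\mathcal K$ be the kernel of $D\to A\otimes_{\min}C$.

Let $\Phi\in\PE_J(D)$, and let $\widetilde\pi$ be a u.c.p.\ extension to $I_\Gamma(A/J)$ of an irreducible representation $\pi$ of $A/J$. The operators $\widetilde\pi\Phi(1\otimes c)$ commute with $\pi(A/J)$, so they are scalars. Hence $\widetilde\pi\Phi=\pi q_J\otimes\rho$ for a state $\rho$ of $C$, and this map vanishes on $\mathcal K$. Lemma~\ref{lem:rigid} gives $\Phi(\mathcal K)=0$.

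Given $x\in\mathcal K$ and $\varepsilon>0$, choose $x'=\sum_{i=1}^ra_i\otimes c_i$ with $\|x-x'\|<\varepsilon$. The tuples $(x,a_1,\dots,a_r)$ and $(0,a_1,\dots,a_r)$ satisfy (ii) with $\theta=\id$. So there are averages $T_k$ with $T_k(x)\to0$ and $T_k(a_i)\to a_i$. Then $T_k(x')=\sum_iT_k(a_i)\otimes c_i\to x'$, which forces $\|x'\|\leq\varepsilon$. Thus $\mathcal K=0$, and $A$ is nuclear.
\end{proof}

To apply Theorem~\ref{thm:limits} to crossed products, we must identify $\PE_J(A\rtimes_r\Gamma)$. Its elements vanish on $J\rtimes_r\Gamma$, but for non-exact groups this ideal can be smaller than $\ker Q_J$. We get around this by applying the boundary argument of~\cite{BKKO17,Haa16,Ken20} to the stabilizer of an irreducible representation.

\begin{proposition}\label{prop:exact}
Every $\Phi\in\PE_J(A\rtimes_r\Gamma)$ vanishes on $\ker Q_J$. Hence, if $A/J$ has a unique pseudo-expectation, then $\PE_J(A\rtimes_r\Gamma)=\{q_JE\}$.
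\end{proposition}

\begin{proof}
Let $\pi\colon A/J\to B(H)$ be irreducible. By Lemma~\ref{lem:rigid}, it suffices to find a u.c.p.\ extension $\widetilde\pi$ of $\pi$ to $I_\Gamma(A/J)$ with $\widetilde\pi\Phi(\ker Q_J)=0$.

Let $\Lambda$ be the group of $g\in\Gamma$ for which $\pi\alpha_g=(\Ad u_g)\pi$ for some unitary $u_g$. The $u_g$ are unique up to scalars, so $\Ad u$ is an action of $\Lambda$. Let $\mathcal S$ be the set of u.c.p.\ maps
\[
\Theta\colon(A\otimes\ell^\infty(\Gamma))\rtimes_r\Gamma\to B(H)
\]
whose restriction to $A\rtimes_r\Gamma$ equals $\widetilde\pi\Phi$ for some u.c.p.\ extension $\widetilde\pi$ of $\pi$. This set is nonempty by Arveson's theorem. It is point-ultraweakly compact and invariant under the $\Lambda$-action $\Theta\mapsto(\Ad u_g)\Theta\alpha_{g^{-1}}$. By irreducibility, each $\Theta\in\mathcal S$ is scalar-valued on $\ell^\infty(\Gamma)$.

Since $\Lambda$ acts freely on $\Gamma$, there is a $\Lambda$-map from $\Gamma$ to the Furstenberg boundary $\partial_F\Lambda$. It induces a unital $\Lambda$-equivariant $*$-homomorphism $\iota\colon C(\partial_F\Lambda)\to\ell^\infty(\Gamma)$. The states $\Theta\iota$, for $\Theta\in\mathcal S$, form a compact invariant set of probability measures on $\partial_F\Lambda$. By strong proximality we can choose $\Theta\in\mathcal S$ such that $\Theta\iota$ is evaluation at a point $\xi$. The stabilizer $L\leq\Lambda$ of $\xi$ is amenable~\cite[Proposition~2.7]{BKKO17}.

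Both $A$ and $\iota(C(\partial_F\Lambda))$ lie in the multiplicative domain of $\Theta$. Thus $\Theta(\lambda_g)$ intertwines $\pi$ and $\pi\alpha_g$, and so it vanishes for $g\notin\Lambda$. For $g\in\Lambda$ and $f\in C(\partial_F\Lambda)$ we have $f(\xi)\Theta(\lambda_g)=f(g^{-1}\xi)\Theta(\lambda_g)$. Hence $\Theta(\lambda_g)=0$ for all $g\notin L$. On $A\rtimes_r\Gamma$, therefore, $\Theta=\Theta E_L$, where $E_L$ is the canonical expectation onto $A\rtimes_rL$. Since $L$ is amenable,
\[
E_L(\ker Q_J)\subseteq\ker\bigl(A\rtimes_rL\to(A/J)\rtimes_rL\bigr)=J\rtimes_rL .
\]
The map $\Theta$ vanishes on $J\rtimes_rL$, and hence on $\ker Q_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i)$\Rightarrow$(ii). The map $Q_J$ is onto, and it intertwines the averages and the canonical expectations.

(ii)$\Rightarrow$(iii). For countable groups this is contained in~\cite{AKN26}; here is a direct argument. We may assume that $A$ is $\Gamma$-simple and that GPAP holds. Let $\Phi$ be a pseudo-expectation. Suppose that $a+\Phi(x)\geq0$ with $a\in A_\sa$ and $x\in(\ker E)_\sa$. If $a\not\geq0$, Remark~\ref{rem:basic} gives $\mu$ with $T_\mu(a)\leq-\delta<0$. GPAP gives $\nu$ with $\|T_\nu T_\mu(x)\|<\delta$. Then
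\[
0\leq T_\nu T_\mu(a+\Phi(x))\leq-\delta+\|T_\nu T_\mu(x)\|<0,
\]
which is absurd. By Lemma~\ref{lem:rigid}, $\Phi(\ker E)=0$, so $\Phi=E$.

(iii)$\Rightarrow$(i). Given a proper invariant ideal $J$, choose a maximal one $J'\supseteq J$. Extend the quotient map to an equivariant u.c.p.\ map $R\colon I_\Gamma(A/J)\to I_\Gamma(A/J')$. For every $\Phi\in\PE_J(A\rtimes_r\Gamma)$ we have $R\Phi=q_{J'}E$, by Proposition~\ref{prop:exact}. Fix a state $\rho$ on $I_\Gamma(A/J')$ and put $\theta=\rho(R(\cdot))1$. Then $\theta\Phi(x)=0$ for all such $\Phi$ and all $x\in\ker E$. Theorem~\ref{thm:limits}, with target $0$, gives GPAP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i)$\Rightarrow$(iii). By Proposition~\ref{prop:exact}, Theorem~\ref{thm:limits} applies with $x_i=y_i$, $b_i=E(y_i)$ and $\theta=\id$.

(iii)$\Rightarrow$(ii). The algebra $C^*(E(y))$ is commutative, hence nuclear.

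(ii)$\Rightarrow$(i). Condition (ii) passes to quotients, so we may take $J=0$. Let $\Phi$ be a pseudo-expectation, and suppose that $a+\Phi(x)\geq0$ with $a\in A_\sa$ and $x\in(\ker E)_\sa$. Then $\Phi(T_\mu(a+x))\geq0$ for all $\mu$. By (ii), $a$ is a limit of such elements, so $a\geq0$. Lemma~\ref{lem:rigid} gives $\Phi=E$.
\end{proof}

For commutative algebras, Theorem~\ref{thm:A} takes a purely dynamical form.

\begin{corollary}
Let a countable group $\Gamma$ act on a compact Hausdorff space $X$. Then $C(X)\rtimes_r\Gamma$ has GPAP if and only if every minimal subset of $X$ contains a point with $C^*$-simple stabilizer.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:A} reduces the claim to minimal $X$. There GPAP is equivalent to simplicity by~\cite{AU22}. Simplicity is equivalent to the existence of a $C^*$-simple stabilizer by Bray--Kennedy~\cite[Theorem~A]{BrK26}, a result obtained independently by Boldrini.
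\end{proof}

We next compute the quantity $\mm(y)$ of~\eqref{eq:m}, which makes sense for every $y\in D_+$.

\begin{theorem}\label{thm:minimax}
For every $y\in D_+$ we have $\mm(y)=\min\{\|\Phi(y)\|:\Phi\in\PE_0(D)\}$.
\end{theorem}

\begin{proof}
If $b\in A$, $0\leq b\leq T_\mu(y)$ and $\Phi\in\PE_0(D)$, then $b\leq T_\mu(\Phi(y))$. Hence $\mm(y)\leq\|\Phi(y)\|$.

Conversely, let $\pi\colon A\to B(H)$ be irreducible and let $V\colon\mathbb C\to H$ be an isometry. Suppose that $\min_{\varphi\in\mathcal F_V}\varphi(T_\mu(y))>c>0$. Lemma~\ref{lem:local}(ii) gives $h\in A_+$ of norm one with $hT_\mu(y)h\geq ch^2$. The element
\[
hT_\mu(y)h+(1-h^2)^{1/2}y(1-h^2)^{1/2}
\]
is an average of $y$ and dominates $ch^2$, so $\mm(y)\geq c$. This shows that
\[
\sup_\mu\min_{\varphi\in\mathcal F_V}\varphi(T_\mu(y))\leq\mm(y).
\]
By the minimax theorem, a single $\varphi\in\mathcal F_V$ satisfies $\varphi(T_\mu(y))\leq\mm(y)$ for all $\mu$. Write $\varphi=V^*\Theta(\cdot)V$ as in Lemma~\ref{lem:local}(i). Applying Lemma~\ref{lem:net} to every state $\gamma$ gives $\|\widehat\Theta(y)\|\leq\mm(y)$.

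Now take the direct sum $(\pi_0,\Theta_0)$ of such pairs $(\pi,\Theta)$ over a faithful family of irreducible representations. By~\eqref{eq:poisson}, the map $\Phi=P_{\pi_0}\widehat\Theta_0$ lies in $\PE_0(D)$, and $\|\Phi(y)\|\leq\mm(y)$.
\end{proof}

\begin{remark}
Suppose that $A$ has a unique pseudo-expectation, and put $D=I_\Gamma(A)\rtimes_r\Gamma$, so that $\PE_0(D)=\{E\}$. Then $\mm(y)=\|E(y)\|$ for every $y\in D_+$, although the averages have coefficients in $A$. If $A$ is also $\Gamma$-simple, then Theorem~\ref{thm:limits} with targets $0$ gives the lifting theorem~\cite[Theorem~B]{AKN26} for all discrete groups.
\end{remark}

\section{Simplicity and the intersection property}\label{sec:simplicity}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The formula for $\mm$ is Theorem~\ref{thm:minimax}, and it gives the forward implication in (i). For the converse, let $\Phi$ be a pseudo-expectation, so that $\|E(y)\|\leq\|\Phi(y)\|$ for $y\geq0$. Suppose that $a+\Phi(x)\geq0$ with $a\in A_\sa$ and $x\in(\ker E)_\sa$. For large $t$ the element $t-a-x$ is positive, and so
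\[
\|t-a\|\leq\|t-a-\Phi(x)\|\leq t .
\]
Thus $a\geq0$, and Lemma~\ref{lem:rigid} gives $\Phi=E$.

The backward implications in (ii) and (iii) hold because ideals are hereditary and are preserved by averages. If $\mm(y)=0$ for some nonzero $y\geq0$, then $\Phi(y)=0$ for some pseudo-expectation $\Phi$. As in~\cite{KS19}, bimodularity and equivariance make $\{x:\Phi(x^*x)=0\}$ an ideal. It is nonzero and meets $A$ trivially. This proves (ii). Finally, simplicity implies both the intersection property and $\Gamma$-simplicity, so (iii) follows from (ii) and Remark~\ref{rem:basic}.
\end{proof}

We turn to Theorem~\ref{thm:D}. Put $B=I_\Gamma(A)$ and write $Z(B)=C(X)$. The space $X$ is extremally disconnected. Let $P\colon B\rtimes_r\Gamma\to B$ be an equivariant conditional expectation, and set $x_g=P(\lambda_g)$ and $z_g=x_g^*x_g$. Then
\[
x_gb=\alpha_g(b)x_g\quad(b\in B),\qquad \alpha_t(x_g)=x_{tgt^{-1}} .
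\]
It follows that $x_g^*\lambda_g$ commutes with $B$, that $z_g\in C(X)$, and that $z_g(\xi)>0$ implies $g\xi=\xi$. For $g\neq e$ and a nonempty open set $U\subseteq\{z_g>0\}$, define
\[
C_{g,U}(\xi)=\{tgt^{-1}:t\in\Gamma,\ \xi\in tU\}\qquad(\xi\in X).
\]
The next lemma localizes the construction of central elements in~\cite{GU25}; compare~\cite{KKS25}.

\begin{lemma}\label{lem:central}
If $A$ has the intersection property, then $\sup_\xi|C_{g,U}(\xi)|=\infty$ for all such $g$ and $U$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~3.4]{Ham85}, $B\rtimes_r\Gamma$ lies in the injective envelope of $A\rtimes_r\Gamma$. So every nonzero ideal of $B\rtimes_r\Gamma$ meets $A\rtimes_r\Gamma$ nontrivially, and hence meets $B$ nontrivially.

Suppose that $n=\max_\xi|C_{g,U}(\xi)|$ is finite. The sets $U_h=\{\xi:h\in C_{g,U}(\xi)\}$ are open, and $z_h>0$ on $U_h$. The set $O$ on which the maximum is attained is therefore open and invariant, and $C_{g,U}$ is locally constant on $O$. For nonempty clopen $K\subseteq O$, the finite sum
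\[
w_K=\sum_h1_{K\cap U_h}\,x_h^*\lambda_h
\]
is a nonzero element of $\ker E$ that commutes with $B$. Moreover $\|w_K\|\leq n$, $\alpha_t(w_K)=w_{tK}$, and $1_Kw_{K'}=w_K$ for $K\subseteq K'$.

Represent $B\rtimes_r\Gamma$ faithfully. As $K$ increases, $w_K$ converges strongly to a nonzero operator commuting with $B\rtimes_r\Gamma$. Taking its real or imaginary part, with a suitable sign, we get a self-adjoint $w$ in the commutant such that $w_+\neq0$, $1_Kw\in\ker E$, and $1_Kw\to w$ strongly.

Let $p$ be the support projection of $w_+$. The ideal $\{y\in B\rtimes_r\Gamma:yp=y\}$ contains $(1_Kw)_+$, which is nonzero for large $K$. So it contains some nonzero $b\in B_+$. The element $b1_Kwb=b1_Kw_+b$ is positive and lies in $\ker E$, so it is zero. In the limit $bw_+b=0$. Thus $b=bp=0$, a contradiction.
\end{proof}

Recall that the FC-central series of a group $L$ is given by $F_0=\{e\}$ and $F_{\kappa+1}/F_\kappa=\operatorname{FC}(L/F_\kappa)$, with unions at limit ordinals. Here $\operatorname{FC}$ denotes the subgroup of elements with finite conjugacy class. The union of the series is the FC-hypercentre of $L$.

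\begin{proposition}\label{prop:H}
Suppose that $\Gamma$ satisfies \textup{(F)} or \textup{(H)}, and that $A$ has the intersection property. Then $P=E$.
\end{proposition}

\begin{proof}
Suppose that $P\neq E$. We first find an open set $W\subseteq X$ and a subgroup $L\leq\Gamma$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $tW=W$ for $t\in L$, and $tW\cap W=\varnothing$ for $t\notin L$;
\item $z_g|_W\neq0$ for some $g\neq e$ in the FC-hypercentre of $L$.
\end{enumerate}
Under (F), take $W=X$ and $L=\Gamma$.

Assume (H). By $\Gamma$-injectivity there is an equivariant conditional expectation $B\otimes\ell^\infty(\Gamma)\to B$, and it maps $\ell^\infty(\Gamma)$ into $C(X)$. Evaluating at $\xi\in X$ gives a mean on $\Gamma$ that is invariant under the stabilizer of $\xi$. So this stabilizer is amenable, and so is its subgroup $N_\xi=\langle g:z_g(\xi)>0\rangle$.

Put $Y_N=\{\xi:N_\xi=N\}$. Countably many of these sets, with $N\neq\{e\}$, cover the nonempty open set $\{\xi:N_\xi\neq\{e\}\}$. By Baire's theorem, $\overline{Y_N}$ has nonempty interior $W$ for some amenable $N\neq\{e\}$. Let $L$ be the normalizer of $N$. We have $tY_N=Y_{tNt^{-1}}$, and $N_\xi\subseteq N$ on $\overline{Y_N}$. If $tW\cap W$ is nonempty, it meets both $Y_N$ and $tY_N$, so $N\subseteq tNt^{-1}\subseteq N$. This proves (a). Since $W$ meets $Y_N$, condition (H) gives (b).

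In either case, let $(F_\kappa)$ be the FC-central series of $L$. By (b), there are $\kappa$ and $g\in F_{\kappa+1}\setminus\{e\}$ such that $z_g|_W\neq0$, while $z_s|_W=0$ for all $s\in F_\kappa\setminus\{e\}$. Choose $\delta>0$ for which $U=\{\xi\in W:z_g(\xi)>\delta\}$ is nonempty. The $L$-conjugates of $g$ lie in finitely many cosets of $F_\kappa$, say $m$ of them.

Fix $\xi\in W$. By (a), each $h\in C_{g,U}(\xi)$ is an $L$-conjugate of $g$, and $z_h(\xi)>\delta$. We bound their number by the Bessel-type inequality used in~\cite[Section~4]{AKN26}, where it is attributed to Geffen and Ursu. Let $h_1,\dots,h_k\in C_{g,U}(\xi)$ be distinct elements of one coset, and put $y=\sum_ix_{h_i}^*\lambda_{h_i}$ and $z=\sum_iz_{h_i}$. The Schwarz inequality gives
\[
z^2=P(y)P(y)^*\leq P(yy^*)=\sum_{i,j}x_{h_i}^*x_{h_ih_j^{-1}}x_{h_j}.
\]
Apply a representation of $B$ in which $C(X)$ acts by evaluation at $\xi$. The terms with $i\neq j$ vanish, so $z(\xi)^2\leq z(\xi)$ and $k\delta\leq1$. Hence $|C_{g,U}|\leq m/\delta$ on $W$. By equivariance the same bound holds on $\Gamma W$, and $C_{g,U}$ is empty elsewhere. This contradicts Lemma~\ref{lem:central}.
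\end{proof}

Uniqueness always implies the intersection property, by Theorem~\ref{thm:C}. So Proposition~\ref{prop:H} proves the first assertion of Theorem~\ref{thm:D}. Combining it with Theorems~\ref{thm:A} and~\ref{thm:B} gives the following.

\begin{corollary}\label{cor:H}
Suppose that $\Gamma$ satisfies \textup{(F)} or \textup{(H)}. Then $A\rtimes_r\Gamma$ has GPAP if and only if $(A/J)\rtimes_r\Gamma$ is simple for every maximal invariant ideal $J$. If $A$ is nuclear, then $E$ is a point-norm limit of averages if and only if $A/J$ has the intersection property for every proper invariant ideal $J$.
\end{corollary}

\begin{remark}
A countable group satisfies (H) if all its amenable subgroups are finitely generated and virtually nilpotent. This applies to subgroups of hyperbolic groups and, by~\cite{BLM83,McC85}, to subgroups of mapping class groups of compact orientable surfaces.

To see the claim, let $N$ be an amenable subgroup with normalizer $L$. It has a finite characteristic series whose factors are finite or free abelian. For $t\in L$ the group $\langle N,t\rangle$ is amenable, hence virtually nilpotent. So the eigenvalues of $t$ on a free abelian factor are roots of unity. If $t$ acts trivially modulo $3$, they all equal $1$. By Kolchin's theorem, a normal subgroup of finite index in $L$ therefore acts unitriangularly on each such factor. Its iterated fixed subgroups refine the series to one in which $L$ has finite orbits on every factor. Thus $N$ lies in the FC-hypercentre of $L$.
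\end{remark}

For the second assertion of Theorem~\ref{thm:D}, let $G$ be the group of maps $\zeta\mapsto g\zeta+p$ of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, where $g\in\SL_2(\mathbb Z)$ and $p\in\mathbb T^2$. Write $\ell(r)$ for the linear part of $r\in G$.

\begin{lemma}\label{lem:torus}
Let $f_1,\dots,f_m\in C(\mathbb T^2,\mathbb R)$, let $\nu$ be a probability measure with $\nu(f_j)<1$ for all $j$, and let $\varepsilon>0$. There are a probability measure $\nu'$ and a finite set $R\subseteq G$ such that $\nu'(f_j\circ r)<1$ for all $j$ and all $r\in R$, and $R\zeta$ is $\varepsilon$-dense for every $\zeta\in\mathbb T^2$.
\end{lemma}

\begin{proof}
Approximate $\nu$ by the average of a large number of point masses at $p_1,\dots,p_k$, with repetitions allowed. We can then choose $\delta>0$ so that $\frac1k\sum_if_j(p_i')<1$ for all $j$ whenever $p_i'$ is within $\delta$ of $p_i$ for all but at most two indices $i$. Choose $\zeta_1,\dots,\zeta_k\in\mathbb T^2$ whose $2k$ coordinates are linearly independent in the $\mathbb Q$-vector space $\mathbb R/\mathbb Q$. Let $\nu'$ be the uniform measure on these points.

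Fix $\zeta,p\in\mathbb T^2$. After discarding at most two indices, the coordinates of the $\zeta_i$ are independent modulo the span of the two coordinates of $\zeta$. So the coordinates $(s_i,t_i)$ of the remaining points $\zeta_i-\zeta$ are independent. By Kronecker's theorem, the tuples $(s_i+nt_i)_i$, $n\in\mathbb Z$, are dense. For fixed $n$ the numbers $s_i'=s_i+nt_i$ are independent, so the tuples $(t_i+n's_i')_i$, $n'\in\mathbb Z$, are dense too. Hence there is a product $g$ of two elementary matrices such that $r=g(\,\cdot-\zeta)+p$ moves each remaining $\zeta_i$ to within $\delta$ of $p_i$. Then $r\zeta=p$ and $\nu'(f_j\circ r)<1$ for all $j$.

For the maps $r$ so obtained, the open sets $\{(\zeta,p):d(r\zeta,p)<\varepsilon\}$ cover $\mathbb T^2\times\mathbb T^2$. A finite subcover gives $R$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:D}]
Let $\Gamma$ be a countable group containing $\mathbb Z^2\rtimes\SL_2(\mathbb Z)$. Identify $\mathbb Z^2$ with the character group of $\mathbb T^2$ in such a way that $g\chi g^{-1}=\chi\circ g^{-1}$. Fix $f\in C(\mathbb T^2)_+$ with $f(0)<1<\int f$.

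Start from $\nu_0=\delta_0$ and apply Lemma~\ref{lem:torus} repeatedly, with $\varepsilon$ small enough at each step. We obtain finite sets $R_n\subseteq G$ and probability measures $\nu_n$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu_n(f\circ u)<1$ for each word $u\in W_n=R_1\times\dots\times R_n$, acting as $u_1\circ\dots\circ u_n$;
\item $R_j\cdots R_n\zeta$ is $\frac1n$-dense for all $j\leq n$ and all $\zeta\in\mathbb T^2$.
\end{enumerate}
Let $C$ be the inductive limit of the algebras $C_n=M_{W_n}\otimes C(\mathbb T^2)$, $n\geq0$, under the embeddings
\[
e_{u,v}\otimes h\longmapsto\sum_{r\in R_{n+1}}e_{ur,vr}\otimes(h\circ r).
\]
By (b), a nonzero element of $C_j$ vanishes nowhere in $C_n$ for large $n$. So $C$ is simple.

Give $e_{u,v}\otimes\chi$ the degree $\ell(u)\chi\ell(v)^{-1}\in\Gamma$. The embeddings preserve degrees, so we obtain a grading $(C^{(g)})_{g\in\Gamma}$ of $C$. Integrating over $\mathbb T^2$ and deleting the entries with $\ell(u)\neq\ell(v)$ defines a conditional expectation onto $C^{(e)}$ that kills all other degrees. Being simple, $C$ is therefore the reduced algebra of this Fell bundle~\cite[Chapter~19]{Exe17}. Put
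\[
A_0=\overline{\operatorname{span}}\{C^{(st^{-1})}\otimes e_{s,t}:s,t\in\Gamma\}\subseteq C\otimes K(\ell^2\Gamma),
\]
with the action $\alpha_g(c\otimes e_{s,t})=c\otimes e_{sg^{-1},tg^{-1}}$. By Katayama duality~\cite{Kat84,Qui96}, the map $(c\otimes e_{s,t})\lambda_g\mapsto c\otimes e_{s,tg}$ identifies $A_0\rtimes_r\Gamma$ with $C\otimes K(\ell^2\Gamma)$. Let $A$ be the unitization of $A_0$. Since $A_0$ is essential in $A$ and $E$ is faithful, the simple ideal $A_0\rtimes_r\Gamma$ is essential in $A\rtimes_r\Gamma$. Hence $A$ has the intersection property.

Let $y=f\otimes e_{e,e}$, so that $\|E(y)\|=\int f>1$. By Theorem~\ref{thm:C}, it remains to show that $\mm(y)\leq1$. Extend the tracial states $\operatorname{tr}\otimes\nu_n$ of $C_n$ to states of $C$, and let $\tau$ be a cluster point. It is a trace, and it is faithful because $C$ is simple. By (a), $\tau(fc)\leq\tau(c)$ for every positive $c$ in $\overline{\bigcup_nM_{W_n}\otimes1}$, an algebra that contains $C^{(e)}$. Let $\Tr$ be the extension of $\tau$ to a faithful densely defined trace on $C\otimes K(\ell^2\Gamma)$. If $v=a\lambda_s$ with $a\in A_0$, then $v^*v\in A_0$, and so
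\[
\Tr(vyv^*)=\tau\bigl(f\,(v^*v)_{e,e}\bigr)\leq\Tr(v^*v)=\Tr(aa^*).
\]
Now let $b\in A$ satisfy $0\leq b\leq T_\mu(y)$, where $\mu=((a_j,s_j))_j$. Then $b\in A_0$. The element $d=(b-1)_+$ lies in the Pedersen ideal, so $\Tr(d^2)<\infty$. We have
\[
\Tr(d^2)+\Tr(d^3)=\Tr(dbd)\leq\Tr(dT_\mu(y)d)\leq\sum_j\Tr(da_ja_j^*d)=\Tr(d^2).
\]
Thus $d=0$ and $\|b\|\leq1$, as required.

Finally, $\SL_2(\mathbb Z)$ is hyperbolic, while $\SL_n(\mathbb Z)$ contains $\mathbb Z^2\rtimes\SL_2(\mathbb Z)$ for $n\geq3$.
\end{proof}

The last two examples show that the quotients in Theorem~\ref{thm:A} and the nuclearity in Theorem~\ref{thm:B} are both needed.

\begin{example}\label{ex:independent}
Let $\Gamma=\mathbb Z$. First let $A$ be the unitization of $c_0(\mathbb Z)$, with the shift action. The crossed product contains $c_0(\mathbb Z)\rtimes\mathbb Z\cong K(\ell^2\mathbb Z)$ as an essential ideal. So $A$ has the intersection property, and hence a unique pseudo-expectation. GPAP fails because $A$ has the quotient $\mathbb C$.

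Next let $H=L^2(\mathbb T)$ and $A=K(H)+C(\mathbb T)$, and let $\mathbb Z$ act by $\Ad u$, where $u$ implements an irrational rotation. The only maximal invariant ideal is $K(H)$, and $C(\mathbb T)\rtimes\mathbb Z$ is simple. So GPAP holds by Corollary~\ref{cor:H}. However, $K(H)\rtimes\mathbb Z\cong K(H)\otimes C(\mathbb T)$ has nonzero ideals meeting $A$ trivially, so the pseudo-expectation is not unique. Here GPAP also fails to lift to $I_\Gamma(A)=B(H)$, since every average fixes the central unitary $u^*\lambda_1\in B(H)\rtimes\mathbb Z$.
\end{example}

\begin{example}\label{ex:flip}
Let $\Gamma=\{e,s\}$ act on $A=C_r^*(\mathbb F_2)$ by exchanging the generating unitaries $v_1$ and $v_2$. Then $A\rtimes_r\Gamma=C_r^*(\Lambda)$ with $\Lambda=\mathbb Z*(\mathbb Z/2)$, and this algebra is simple~\cite{PS79}. By Theorem~\ref{thm:D}, the conditions of Theorem~\ref{thm:B} hold. We show that $E$ is nevertheless not a point-norm limit of averages.

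Let $\tau$ be the canonical trace. The conjugation action of $\mathbb F_2$ on $\Lambda\setminus\{e\}$ has cyclic stabilizers, so the associated representation has no almost invariant vectors. Hence there is $c>0$ with
\[
\|x-\tau(x)\|_2^2\leq c\sum_{i=1}^2\|[v_i,x]\|_2^2\qquad(x\in C_r^*(\Lambda)).
\]
Given $\mu=((a_j,s_j))_j$, put $n_j=a_j\lambda_{s_j}$. For a unitary $v$ we have
\[
\Delta_\mu(v):=2-2\operatorname{Re}\tau(v^*T_\mu(v))=\sum_j\|[v,n_j]\|_2^2 .
\]
It follows that $\Delta_\mu(\lambda_s)\leq4c\,(\Delta_\mu(v_1)+\Delta_\mu(v_2))$. If $T_\mu\to E$ pointwise in norm, the right side would tend to $0$ and the left side to $2$.
\end{example}

\end{document}
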